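# The exact worst-case rate of adaptive restart

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accelerated gradient methods are commonly restarted by the gradient or function-value test of O'Donoghue and Candès, or by the speed test of Su, Boyd and Candès. We determine the worst-case rate of FISTA under each of these tests. On convex composite problems it is $\Theta(LR^2/N^{3/2})$. Under quadratic growth with condition number $\kappa$, speed restart needs $\Theta(\kappa^{2/3}\log(1/\varepsilon))$ iterations. So the three heuristics provably accelerate, but none is optimal. The upper bounds are dimension-free, and the lower bounds hold for smooth strongly convex functions of two variables. We also show that waiting until the speed falls to a small fixed fraction of its running maximum restores both optimal rates.

## 1. Introduction

### 1.1 The algorithms

We minimize $F=f+\psi$ on a Euclidean space. Here $f$ is convex with $L$-Lipschitz gradient, $\psi$ is proper, closed and convex, and the minimum $F^*$ is attained. Write $\operatorname{gap}(x)=F(x)-F^*$, and let $\operatorname{dist}(x)$ be the distance from $x$ to the set of minimizers.

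Let $t_0=0$ and $t_k=\frac12\big(1+\sqrt{1+4t_{k-1}^2}\big)$. Let $\beta_1=0$ and $\beta_k=(t_{k-1}-1)/t_k$ for $k\ge2$. An *epoch* of FISTA [5] starts from $x_0\in\operatorname{dom}\psi$ with $v_0=0$, and iterates
$$y_k=x_{k-1}+\beta_kv_{k-1},\qquad x_k=\operatorname{prox}_{\psi/L}\big(y_k-\nabla f(y_k)/L\big),\qquad v_k=x_k-x_{k-1}.$$
The epoch ends when a restart test fires. The standard tests are:

* **gradient** [14]: $\langle y_k-x_k,v_k\rangle>0$;
* **function** [14]: $F(x_k)>F(x_{k-1})$;
* **speed** [15]: $|v_k|<|v_{k-1}|$ and $k\ge k_{\min}$, for a fixed $k_{\min}\ge3$.

The restriction $k_{\min}\geq 3$ is needed because $\beta_2=0$, so that $|v_2|\le|v_1|$ always.

When a test fires at step $k$, the next epoch starts from $x_k$ (*keep*, as in [12]) or from $x_{k-1}$ (*discard*, as in [3]). We treat both conventions. Let $\hat x_N$ be the current point after $N$ proximal gradient steps in total, and let $R=\operatorname{dist}(\hat x_0)$.

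Following Fercoq and Qu [6], *quadratic growth* with condition number $\kappa\ge1$ means
$$\operatorname{gap}(x)\ge\frac{L}{2\kappa}\operatorname{dist}(x)^2\quad\text{whenever }F(x)\le F(\hat x_0).$$
For $\varepsilon\in(0,\frac12]$, let $N_\varepsilon$ be the first time from which $\operatorname{gap}(\hat x_N)\le\varepsilon\operatorname{gap}(\hat x_0)$ holds permanently.

### 1.2 What was known

Without restarts, FISTA has the optimal rate $O(LR^2/N^2)$. With a restart period tuned to $\kappa$, it has the optimal complexity $O(\sqrt\kappa\log(1/\varepsilon))$. The tests above were designed to obtain the latter without knowing $\kappa$. Kim and Fessler [9] list the worst-case rate of adaptive restart as an open problem. The best previous results are as follows.

* Fercoq and Qu [6] proved linear convergence for every fixed restart period. For short periods their bound is the unaccelerated $O(\kappa\log(1/\varepsilon))$.
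* Su, Boyd and Candès [15] proved linear convergence of speed restart in continuous time, without an accelerated rate. See also [11].
* Moursi, Pavlovic and Vavasis [12] proved that gradient restart preserves $O(1/N^2)$ in dimension one. Giselsson and Boyd [7] obtained this rate for a modified algorithm. Hinder and Lubin [8] gave an example on which heuristic restart performs poorly.
* Bao, Chen, Li and Shen [3] proved linear convergence of gradient restart for strongly convex $f$, with a factor $1-O(1/\kappa)$ per step.
* Bao, Chen, Li and Sun [4] constructed a strongly convex function on which the gradient test never fires. Such a run still has the rate $O(1/N^2)$.

To my knowledge, in dimension at least two no worst-case bound better than $O(1/N)$ was known for any of the three tests, and $O(1/N^2)$ had not been excluded. Accelerated rates for unknown $\kappa$ are known for other algorithms, which estimate $\kappa$ or compare progress across epochs [1, 2, 6, 8, 10].

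### 1.3 Results

Call a restart rule *admissible* if it fires only at steps $k\ge3$ with $|v_k|\le|v_{k-1}|$. All three tests are admissible (Section 2). Below, $c,C>0$ are absolute constants, except that for the speed test they may depend on $k_{\min}$.

**Theorem 1 (upper bounds).** For every admissible rule, under either convention,
$$\operatorname{gap}(\hat x_N)\le C\,\frac{LR^2}{N^{3/2}}\qquad(N\ge1).$$
Under quadratic growth, $N_\varepsilon\le C\big(\kappa^{2/3}\log(1/\varepsilon)+\sqrt{\kappa/\varepsilon}\big)$. For the speed test, $N_\varepsilon\le C\kappa^{2/3}\log(1/\varepsilon)$.

**Theorem 2 (lower bound).** Fix a convention and let $\psi=0$, $L=1$. For every sufficiently large $\kappa$ there are a $1$-smooth, $1/\kappa$-strongly convex $f:\mathbb R^2\to\mathbb R$ and a nonoptimal starting point with $\operatorname{gap}(\hat x_0)\le CR^2/\kappa$ such that, for each of the three tests,
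$$\operatorname{gap}(\hat x_N)\ge c\,\frac{R^2}{\kappa}\exp\big(-CN/\kappa^{2/3}\big)\qquad(N\ge0).$$

Taking $\kappa$ of order $N^{3/2}$ and rescaling shows that **the worst-case rate of each test is $\Theta(LR^2/N^{3/2})$ in every dimension at least two**. For large $\kappa$ and $\varepsilon\le c$, **the worst-case complexity of speed restart is $\Theta(\kappa^{2/3}\log(1/\varepsilon))$**. The same holds for the other two tests when $\kappa^{-1/3}\le\varepsilon\le c$.

**Theorem 3 (an optimal rule).** There is an absolute $\tau_0\in(0,1)$ with the following property. Fix $\tau\in(0,\tau_0]$, and restart from $x_k$ as soon as
$$|v_k|<\tau\max_{i\le k}|v_i|.$$
Then $\operatorname{gap}(\hat x_N)\le C_\tau LR^2/N^2$. Under quadratic growth, $N_\varepsilon\le C_\tau\sqrt\kappa\log(1/\varepsilon)$.

This rule uses no function values, no estimate of $\kappa$ and no information from earlier epochs.

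We treat only the FISTA momentum sequence with a constant step, and we do not optimize constants. Steps smaller than $1/L$ are covered by enlarging $L$. For the gradient and function tests, we do not determine $N_\varepsilon$ when $\varepsilon\ll\kappa^{-1/3}$.

**Where the exponent comes from.** After $T$ steps down a unit slope, the speed is of order $T$. Grazing a stiff wall at an angle of order $T^{-1/2}$ then triggers all three tests, yet costs only a fraction $1/T$ of the slope. This can happen about $T$ times, so $N=T^2$ steps cover a distance of only $T^3=N^{3/2}$. Section 6 realizes this picture. Sections 3–5 prove that nothing worse can happen.

## 2. Preliminaries

Dividing $F$ by $L$, we assume $L=1$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants unless stated otherwise.

Put $g_k=y_k-x_k$, so that $v_k=\beta_kv_{k-1}-g_k$ and $g_k-\nabla f(y_k)\in\partial\psi(x_k)$. Put $A_k=t_k^2=A_{k-1}+t_k$, $z_0=x_0$ and $z_k=x_{k-1}+t_kv_k$. Then
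$$z_k=z_{k-1}-t_kg_k,\qquad A_kx_k=A_{k-1}x_{k-1}+t_kz_k,\qquad (t_k-1)v_k=z_k-x_k=-\frac1{A_k}\sum_{i\le k}t_iA_{i-1}g_i. \tag{1}$$

**Standard estimates.** By [5, Lemma 2.3], for all $w$,
$$F(x_k)+\tfrac12|x_k-w|^2\le F(w)+\tfrac12|y_k-w|^2. \tag{2}$$
Applying (2) at $(1-1/t_k)x_{k-1}+w/t_k$ shows that
$$\mathcal E_k(w)=A_k\big(F(x_k)-F(w)\big)+\tfrac12|z_k-w|^2$$
is nonincreasing in $k$. Since $x_k$ is a convex combination of $z_1,\dots,z_k$, we get
$$F(x_k)-F(w)\le\frac{|x_0-w|^2}{2A_k},\qquad \operatorname{dist}(x_k)\le\operatorname{dist}(x_0). \tag{3}$$
Applying (2) at $x_{k-1}$ gives
$$F(x_k)+\tfrac12|v_k|^2\le F(x_{k-1})+\tfrac12\beta_k^2|v_{k-1}|^2\le F(x_0). \tag{4}$$
If the function test fires, (4) gives $|v_k|<\beta_k|v_{k-1}|$. The gradient test gives the same inequality, because $\beta_kv_{k-1}=v_k+g_k$. This inequality forces $k\ge3$, so both tests are admissible.

Let $D(w,w')=f(w)-f(w')-\langle\nabla f(w'),w-w'\rangle$. By [13, Theorem 2.1.5] and the convexity of $\psi$, respectively,
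$$D(w,w')\ge\tfrac12|\nabla f(w)-\nabla f(w')|^2,\qquad D(w,w')\le F(w)-F(w')-\langle g,w-w'\rangle\ \text{ if }g\in\partial F(w'). \tag{5}$$

**Motion on a constant slope.** Define
$$\nu_0=0,\quad \nu_k=\beta_k\nu_{k-1}+1,\qquad\sigma_k=\sum_{i\le k}\nu_i,\qquad\ell_k=A_k-\sigma_k,\qquad\omega_k=\sigma_k-\ell_k-1.$$
If all $g_i$ equal $g$, then $v_k=-\nu_kg$ and $x_k=x_0-\sigma_kg$. Substituting in (1) yields
$$\sigma_k=\frac1{A_k}\sum_{i\le k}t_iA_i,\qquad \ell_k=(t_k-1)\nu_k=\frac1{A_k}\sum_{i\le k}t_iA_{i-1},\qquad\omega_k=\frac1{A_k}\sum_{i<k}A_i. \tag{6}$$
Since $t_k-t_{k-1}\to\frac12$, we have $1-\beta_k\sim3/k$, $\sigma_k\sim\ell_k\sim k^2/8$ and $\nu_k\sim k/4$. Also $\nu_k-\nu_{k-1}=1-(1-\beta_k)\nu_{k-1}\to\frac14$.

The function $t\mapsto(t-1)/(\frac12+\sqrt{t^2+1/4})$ is strictly increasing on $[1,\infty)$. Hence $\beta_k$, and by induction $\nu_k$, are strictly increasing for $k\ge2$. Moreover $\nu_{k+1}<\nu_k+1\le\sigma_k$ for $k\geq2$. Positivity and the asymptotics give the uniform estimates
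$$\nu_k,\ \omega_k,\ t_k-1\asymp k,\qquad \sigma_k,\ \ell_k,\ \sigma_k-\nu_{k+1}\asymp k^2,\qquad\beta_{k+1},\ \nu_{k+1}-\nu_k\asymp1\qquad(k\ge2).$$
We use these without further mention.

**The potential.** For $\lambda>0$, the difference between $F$ and its Moreau envelope is
$$\Phi_\lambda(x)=\max_w\Big\{F(x)-F(w)-\frac{|x-w|^2}{2\lambda}\Big\}\ge0.$$
It has four elementary properties.

* **(P1)** $\Phi_\lambda(x)/\lambda$ is nonincreasing in $\lambda$. To see this, write $w=x-\lambda a$ and use the monotonicity of convex difference quotients.
* **(P2)** $\Phi_\lambda(x)\le\operatorname{gap}(x)$. If $\operatorname{gap}(x)\ge\Gamma$ and $\operatorname{dist}(x)\le R_0$, then $\Phi_\lambda(x)\ge\frac12\min(\Gamma,\lambda\Gamma^2/R_0^2)$. For this, take $w$ on the segment to the nearest minimizer.
* **(P3)** If $F(w)\ge F(x)-B+\langle r,w-x\rangle$ for all $w$, then $\Phi_\lambda(x)\le B+\frac\lambda2|r|^2$.
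* **(P4)** $\Phi_{\lambda+\lambda'}(x')\ge\Phi_\lambda(x)+F(x')-F(x)-\frac{|x'-x|^2}{2\lambda'}$. This follows from $\frac{|a+b|^2}{\lambda+\lambda'}\le\frac{|a|^2}\lambda+\frac{|b|^2}{\lambda'}$.

## 3. One epoch

Fix $T\ge2$. Write $x,v,g,A,\nu,\sigma,\ell,\omega$ for the quantities with index $T$, and set
$$\Delta=F(x_0)-F(x),\qquad E=\Delta-\frac{|x_0-x|^2}{2\sigma}-\Phi_\sigma(x).$$

**Proposition 4.**

(a) $E\ge0$.

(b) Suppose an admissible rule restarts the method from $x$. If $\operatorname{gap}(x)\ge\Gamma>0$ and $\operatorname{dist}(x_0)\le R_0$, then $E\gtrsim T\,\Gamma^2/R_0^2$.

Part (a) is an equality on linear functions. Its exact constants are essential in Section 4.

### 3.1 The Lyapunov argument in a moving frame

For any vector $p$, define
$$f_k(w)=f(y_k)+\langle\nabla f(y_k),w-y_k\rangle,\qquad\psi_k(w)=\psi(x_k)+\langle g_k-\nabla f(y_k),w-x_k\rangle,$$
$$H(w)=f(w+p)+\psi(w)-\langle p,w\rangle,\qquad m_k(w)=f_k(w+p)+\psi_k(w)-\langle p,w\rangle.$$
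Then $f_k\le f$ and $\psi_k\le\psi$. So $m_k$ is an affine minorant of $H$, with slope $n_k=g_k-p$.

Put $M_k=m_k(x_k)+\frac12|n_k|^2$. Since $x_k+p-y_k=-n_k$, smoothness gives $M_k\ge H(x_k)$. Hence
$$S_k:=M_{k-1}-m_k(x_{k-1})\ge0\qquad(k\ge2).$$

Let $u_k=x_0-A_kp$ and $Z_k=z_k-u_k$. Then $Z_0=0$ and $Z_{k-1}=Z_k+t_kn_k$. As $m_k$ is affine, (1) gives
$$A_kM_k+\tfrac12|Z_k|^2=A_{k-1}m_k(x_{k-1})+\tfrac12|Z_{k-1}|^2+t_km_k(u_k).$$
Summing over $k$,
$$AM_T+\tfrac12|Z_T|^2+A_{T-1}S_T\le\sum_{k\le T}t_km_k(u_k). \tag{7}$$

### 3.2 Proof of (a)

Define
$$u=\operatorname{prox}_{\ell F}(x),\qquad r=\frac{x-u}\ell\in\partial F(u),\qquad B=F(x)-F(u)-\ell|r|^2\ge0.$$
Thus
$$F(w)\ge F(x)-B+\langle r,w-x\rangle\quad\text{for all }w. \tag{8}$$
Put $\bar g=(x_0-x)/\sigma$ and $\delta=\bar g-r$. By (P3),
$$E\ge e:=\Delta-\tfrac\sigma2|\bar g|^2-\tfrac\sigma2|r|^2-B.$$
We apply (7) with $p=(x_0-u)/A=r+\frac\sigma A\delta$. Then $u_T=u$ and $Z_T=(t_T-1)(v+\nu r)$.

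*The right side of (7).* The points $u_k$ and $u_k+p$ are convex combinations of $x_0$ and $u$. Their weights on $u$ are $A_k/A$ and $(A_k-1)/A$. Expand the affine functions $\psi_k$ and $f_k$ accordingly, bound them by $\psi$ and $f$, and retain the slack $f(u)-f_T(u)=D(u,y_T)$. By (6),
$$\sum_k t_km_k(u_k)\le\ell F(x_0)+\sigma F(u)+f(x_0)-f(u)-\langle p,\ell x_0+\sigma u\rangle-(t_T-t_T^{-1})D(u,y_T).$$

*The left side of (7).* Put
$$b=\nabla f(x),\qquad d=\nabla f(y_T)-b,\qquad \hat g=g-d\in\partial F(x),\qquad s=\hat g-p,$$
and define $\eta$ by $M_T=F(x)+\langle b-x,p\rangle+\eta$. By (5), $f_T(x)\ge f(x)-\langle d,g\rangle+\frac12|d|^2$. Therefore
$$\eta=f_T(x)-f(x)+\langle d,p\rangle+\tfrac12|g-p|^2\ge\tfrac12|s|^2.$$

*Combining the two sides.* Let $Q=\frac12|Z_T|^2+A_{T-1}S_T+(t_T-t_T^{-1})D(u,y_T)$. Inequality (7) becomes
$$Q+A\eta\le\big[\ell F(x_0)+\sigma F(u)-AF(x)\big]+\langle p,Ax-\ell x_0-\sigma u\rangle+\big[D(x_0,x)-D(u,x)\big].$$
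The first term equals $\ell\Delta-\sigma B-\sigma\ell|r|^2$. The second equals $-\sigma\ell\langle p,\delta\rangle$. By (5), the third is at most $\Delta-\sigma\langle\hat g,\bar g\rangle$.

Monotonicity of $\partial F$ between $x$ and $u$ gives
$$\langle\hat g,r\rangle\ge|r|^2, \tag{9}$$
so $\langle\hat g,\bar g\rangle\ge|r|^2+\langle p,\delta\rangle+\langle s,\delta\rangle$. Hence
$$Q+A\eta+\sigma B+\sigma\langle s,\delta\rangle\le(\ell+1)\big(\Delta-\sigma|r|^2-\sigma\langle p,\delta\rangle\big).$$
Now use the three identities
$$|r|^2+\langle p,\delta\rangle=\tfrac12|r|^2+\tfrac12|\bar g|^2+\tfrac{\sigma-\ell}{2A}|\delta|^2,\qquad(\ell+1)(\sigma-\ell)=\sigma+\ell\omega,\qquad s+\tfrac\sigma A\delta=\hat g-r.$$
Completing the square, we obtain
$$(\ell+1)e\ \ge\ Q+\omega B+A\big(\eta-\tfrac12|s|^2\big)+\frac A2|\hat g-r|^2+\frac{\sigma\ell\omega}{2A}|\delta|^2. \tag{10}$$
Every term on the right is nonnegative, which proves (a).

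### 3.3 Proof of (b)

It suffices to prove
$$E\gtrsim T|r|^2. \tag{11}$$
Indeed, (8) gives $\Gamma\le B+|r|R_0$. If $|r|\ge\Gamma/(2R_0)$, then (b) follows from (11). Otherwise $B\ge\Gamma/2$, and (10) gives $E\gtrsim\Gamma/T$. This also yields (b), because $T^2\lesssim R_0^2/\Gamma$ by (3).

To prove (11), we may assume $|r|=1$, by rescaling $F\mapsto F(a\,\cdot)/a^2$. Write $E=T\rho^2$ with $\rho\geq0$. We must show $\rho\gtrsim1$, so we may assume $\rho\le1$. From (10),
$$|v+\nu r|,\ |\hat g-r|\lesssim\sqrt T\rho,\qquad|p-r|\lesssim\rho,\qquad S_T,\ \eta\lesssim T\rho^2,\qquad B,\ D(u,y_T)\lesssim T^2\rho^2. \tag{12}$$
By (5), also $|d|\le\sqrt{2D(u,y_T)}+\sqrt{2B}\lesssim T\rho$. Thus $|g-r|\lesssim T\rho$.

**Keep convention.** Here $T\ge3$ and $|v|\le|v_{T-1}|$. Put $\beta=\beta_T$. The subgradient inequalities for $f$ and $\psi$ at $x$ give
$$M_{T-1}\ge H(x_{T-1})\ge M_T-\eta-\langle s,v\rangle.$$
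Since $m_T(x_{T-1})=M_T-\frac12|n_T|^2-\langle n_T,v\rangle$, it follows that
$$S_T+\eta\ge\tfrac12|g-p|^2+\langle g-\hat g,v\rangle.$$
We have $|v+g|=\beta|v_{T-1}|\ge\beta|v|$, so $\frac12|g|^2+\langle g,v\rangle\ge-\frac12(1-\beta^2)|v|^2$. Therefore
$$S_T+\eta\ge-\tfrac12(1-\beta^2)|v|^2+\big(\tfrac12|p|^2-\langle g,p\rangle\big)-\langle\hat g,v\rangle.$$
By (12) and $1-\beta^2\lesssim1/T$, the first term is $-\frac12(1-\beta^2)\nu^2+O(T\rho)$. The second is $-\frac12+O(T\rho)$. By (9), the third is $\nu\langle\hat g,r\rangle-\langle\hat g,v+\nu r\rangle\ge\nu-O(T\rho)$. Consequently
$$T\rho\gtrsim\nu-\tfrac12-\tfrac12(1-\beta^2)\nu^2=\tfrac12\beta^2(\nu_T^2-\nu_{T-1}^2)\gtrsim T.$$

**Discard convention.** Here $T\ge2$ and $|v_{T+1}|\le|v|$. Put $\beta=\beta_{T+1}$ and $\nu_+=\nu_{T+1}$. Define $u',r',B'$ like $u,r,B$, with $\sigma$ in place of $\ell$.

By (8) at $w=u'$, we have $B'\le B+\sigma\langle r-r',r'\rangle$. Since $\Phi_\sigma(x)=B'+\frac\sigma2|r'|^2$, this implies $E\ge e+\frac\sigma2|r-r'|^2$. With $\tilde v=v+\nu r'$, we obtain
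$$|r-r'|\lesssim\rho/\sqrt T,\qquad|\tilde v|\lesssim\sqrt T\rho,\qquad B'\lesssim T^2\rho.$$

The point $\bar y=y_{T+1}-\beta\tilde v=x-\beta\nu r'$ lies on the segment $[x,u']$. By convexity, $D(\bar y,u')\le D(x,u')\le B'$. So by (5), the vector $a=\nabla f(y_{T+1})-\nabla f(u')$ satisfies $|a|\le|\tilde v|+\sqrt{2B'}\lesssim T\sqrt\rho$.

Let $n=g_{T+1}-r'$. Adding the monotonicity inequalities for $\nabla f$ at $(y_{T+1},u')$ and for $\partial\psi$ at $(x_{T+1},u')$ gives
$$\langle n,x_{T+1}-u'\rangle+\langle a,r'+n\rangle\ge0.$$
Since $x_{T+1}-u'=(\sigma-\nu_+)r'+\beta\tilde v-n$, we get
$$(\sigma-\nu_+)\langle n,r'\rangle\ge-\tfrac14|\beta\tilde v+a|^2-|a||r'|.$$
Thus $\langle n,r'\rangle\ge-O(\sqrt\rho)$. Finally, $v_{T+1}=-\nu_+r'+\beta\tilde v-n$, and so
$$0\ge|v_{T+1}|^2-|v|^2\ge(\nu_+^2-\nu^2)|r'|^2+2(\nu-\beta\nu_+)\langle r',\tilde v\rangle+2\nu_+\langle n,r'\rangle-|\tilde v|^2.$$
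As $\nu-\beta\nu_+=(1-\beta^2)\nu-\beta=O(1)$, the right side is at least $cT-O(T\sqrt\rho)$. Hence $\rho\gtrsim1$. ∎

## 4. Adding up epochs of different lengths

By (P4), one epoch satisfies
$$\Phi_\lambda(x)+\Phi_\sigma(x)+E\le\Phi_{\lambda+\sigma}(x_0)\qquad(\lambda>0). \tag{13}$$
One potential splits into two, so iterating (13) counts the later gains $E$ many times. A long epoch can reduce this multiplicity sharply. The next lemma controls the effect for an arbitrary sequence of lengths.

**Lemma 5.** Let $\phi_0,\dots,\phi_m:(0,\infty)\to[0,\infty)$ be such that each $\phi_j(\lambda)/\lambda$ is nonincreasing and $\phi_0\le K$. Suppose $\gamma,h_1,\dots,h_m>0$ satisfy
$$\phi_j(\lambda)+\phi_j(h_j)+\gamma\sqrt{h_j}\le\phi_{j-1}(\lambda+h_j)\qquad(\lambda>0,\ 1\le j\le m).$$
Then, with $U=\sum_j h_j$,
$$\sum_j\sqrt{h_j}\le8\,(KU/\gamma)^{1/3}.$$

*Proof.* We maintain a finite list of pairs $(c,\lambda)$ of positive numbers, starting from the single pair $(1,2U)$. After stage $j$, put
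$$\Psi_j=\sum c\,\phi_j(\lambda),\qquad w_j(r)=\sum c\min(r,\lambda).$$
Stage $j$, with $h=h_j$, consists of two operations.

1. Replace every pair with $\lambda<2h$ by $(c\lambda/(2h),2h)$. This does not increase $\Psi_{j-1}$ and does not change $w_{j-1}$ on $[2h,\infty)$. The total weight $\sum c$ is now $n_j:=w_{j-1}(2h)/(2h)$.
2. Replace every pair $(c,\lambda)$ by the two pairs $(c,\lambda-h)$ and $(c,h)$.

The hypothesis gives $\Psi_j+\gamma n_j\sqrt{h_j}\le\Psi_{j-1}$. Hence
$$\sum_jn_j\sqrt{h_j}\le K/\gamma. \tag{14}$$
Moreover, $w_j(r)=2n_jr$ for $r\le h$, and $w_j(r)=w_{j-1}(r+h)$ for $r\ge h$.

It remains to control the stages with small $n_j$. Fix $n>0$. The function $\zeta(s)=(\sqrt{2n}-\sqrt s)_+$ is convex and nonincreasing. Define
$$V_j=\int_0^{2U-h_1-\dots-h_j}\frac{\zeta(w_j'(r))}{\sqrt{w_j(r)}}\,dr\ge0.$$
Then $V_0\le4\sqrt{nU}$. The part of $V_{j-1}$ over $r\ge2h$ equals the part of $V_j$ over $r\ge h$. On $[0,2h]$, we have $w_{j-1}\le2hn_j$, and $w_{j-1}'$ has mean $n_j$. By Jensen's inequality,
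$$V_{j-1}-V_j\ge\frac{2h\,\zeta(n_j)}{\sqrt{2hn_j}}-\int_0^h\frac{\zeta(2n_j)}{\sqrt{2n_jr}}\,dr=\sqrt{\frac{2h}{n_j}}\,\big(\zeta(n_j)-\zeta(2n_j)\big).$$
The right side is nonnegative, and it equals $(2-\sqrt2)\sqrt h$ if $n_j\le n$. Together with (14), this gives
$$\sum_j\sqrt{h_j}\le7\sqrt{nU}+\frac K{\gamma n}.$$
Take $n=(K/\gamma)^{2/3}U^{-1/3}$. ∎

**Corollary 6.** Consider consecutive completed epochs of an admissible rule. Suppose the first starts at a point with $\operatorname{gap}\le2\Gamma$ and $\operatorname{dist}\le R_0$, and the last ends at a point with $\operatorname{gap}>\Gamma$. Then together they take $O\big((R_0^2/\Gamma)^{2/3}\big)$ steps.

*Proof.* Let $x^0,\dots,x^m$ be the endpoints of these epochs. Let $T_j\geq2$ be the number of retained steps of epoch $j$, and let $h_j=\sigma_{T_j}\asymp T_j^2$. By (3) and (4), every $x^j$ has $\operatorname{gap}>\Gamma$ and $\operatorname{dist}\le R_0$, and $h_j\le R_0^2/(2\Gamma)$.

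By Proposition 4(a) and (P2),
$$F(x^{j-1})-F(x^j)\ge\Phi_{h_j}(x^j)\ge h_j\Gamma^2/(2R_0^2).$$
Summing gives $U\le2R_0^2/\Gamma$. By (13) and Proposition 4(b), Lemma 5 applies to $\phi_j(\lambda)=\Phi_\lambda(x^j)$, with $K=2\Gamma$ and $\gamma\asymp\Gamma^2/R_0^2$. Epoch $j$ costs at most $T_j+1\lesssim\sqrt{h_j}$ steps. ∎

## 5. Proof of Theorem 1

We use three quantities:

* $N(\Gamma)$ is the first time from which $\operatorname{gap}(\hat x_N)\le\Gamma$ holds permanently.
* $R_\Gamma$ is a bound on $\operatorname{dist}$ over the iterates with $\operatorname{gap}\le2\Gamma$.
* $K_\Gamma$ is a bound on the number of steps an epoch can have taken when its current point has $\operatorname{gap}>\Gamma$.

Suppose $N>N(2\Gamma)$ and $\operatorname{gap}(\hat x_N)>\Gamma$. By (4), every earlier epoch ended with $\operatorname{gap}>\Gamma$. The steps between $N(2\Gamma)$ and $N$ consist of at most two partial epochs and a block of completed epochs covered by Corollary 6. Thus
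$$N(\Gamma)\le N(2\Gamma)+2K_\Gamma+C(R_\Gamma^2/\Gamma)^{2/3}. \tag{15}$$

**Convex case.** By (3), we may take $R_\Gamma=R$ and $K_\Gamma\lesssim1+R/\sqrt\Gamma$. Also $N(R^2/2)\le1$. Summing (15) over dyadic levels gives $N(\Gamma)\lesssim(R^2/\Gamma)^{2/3}$ for $\Gamma\le R^2$. This is the first assertion.

**Quadratic growth.** Now we may take $R_\Gamma^2=4\kappa\Gamma$, and $R^2\le2\kappa\operatorname{gap}(\hat x_0)$. Summing (15) over the levels $\Gamma=2^{-i}\operatorname{gap}(\hat x_0)$, $1\le i\le\lceil\log_2(1/\varepsilon)\rceil$, gives the second assertion.

**Speed test.** It suffices to show that we may take $K_\Gamma\lesssim\sqrt\kappa$. Constants here may depend on $j=k_{\min}-1$.

Suppose an epoch has made $K>j$ steps without firing, so that $|v_j|\le\dots\le|v_K|$. Let $x^*$ be the minimizer nearest to $x_j$, and put $\varrho=|x_j-x^*|+|v_j|$. If $\varrho=0$, the method stays at $x^*$, so assume $\varrho>0$.

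Since $|y_{j+1}-x^*|\le\varrho$, inequality (2) gives $\mathcal E_{j+1}(x^*)\lesssim\varrho^2$. Hence, for $k>j$, both $z_k$ and $x_k$ are within $O(\varrho)$ of $x^*$, and
$$\operatorname{gap}(x_k)\lesssim\varrho^2/k^2,\qquad|v_k|=|z_k-x_{k-1}|/t_k\lesssim\varrho/k.$$
Choose $k_0=\lceil C\sqrt\kappa\rceil$ with $C$ large. If $K\ge k_0$, quadratic growth gives $\operatorname{dist}(x_{k_0})\le\varrho/2$. Then
$$\varrho/2\le\sum_{k=j}^{k_0}|v_k|\le k_0|v_K|\lesssim k_0\varrho/K.$$
So $K\lesssim\sqrt\kappa$. ∎

## 6. Proof of Theorem 2

We prescribe a self-similar trajectory and then construct a function that generates it. Passing from a nonsmooth interpolant to a smooth one is a standard device; compare [16].

Fix a large absolute constant $M$, and let $n$ be large in terms of $M$ and $k_{\min}$. Until Section 6.4, implied constants do not depend on $M$. Set
$$\mu=M/n^3,\qquad\theta=4/\sqrt n.$$
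Points of $\mathbb R^2$ have a horizontal coordinate $\alpha$ and a height $\xi$. Superscripts denote components.

### 6.1 The trajectory

We define points $x_k=(\alpha_k,\xi_k)$ for $0\le k\le n+1$. They determine $v_k$ and $g_k=\beta_kv_{k-1}-v_k$.

**Horizontal motion.** Let $\alpha_0=1/\mu$, and define $\alpha_k$ by requiring $g_k^\alpha=\mu\alpha_k$. By induction,
$$-\nu_k\le v_k^\alpha<0,\qquad\frac{1-\mu\sigma_k}{1+\mu}\le g_k^\alpha\le1.$$
Thus $g_k^\alpha=1-o(1)$ and $v_k^\alpha=-(1-o(1))\nu_k$, uniformly in $k$ as $n\to\infty$. For $k\ge3$,
$$|v_k^\alpha|-|v_{k-1}^\alpha|=g_k^\alpha-(1-\beta_k)|v_{k-1}^\alpha|\ge\nu_k-\nu_{k-1}-o(1)\gtrsim1. \tag{16}$$

**Vertical motion.** Fix $\chi\in C^3[0,1]$ with $\chi\le0$, $\chi=0$ on $[0,\frac12]$, and $\chi(s)=s-1$ near $1$. Put $s_k=A_k/A_n$ and
$$\xi_0=0,\qquad\xi_k=\theta A_n\chi(s_k)/s_k\quad(1\le k\le n).$$
Call step $k$ *late* if $k\le n$ and $s_k>\frac12$. There are $\asymp n$ late steps, each of horizontal length $\asymp n$. There is no vertical motion before them.

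By (1), $z_k^\xi$ is $\theta A_n$ times the divided difference of $\chi$ at $s_{k-1},s_k$. Taking a second divided difference shows that, for each late step and some $s\in[s_{k-2},s_k]$,
$$g_k^\xi=-\theta\,\frac{t_k+t_{k-1}}{2t_k}\,\chi''(s)=-\theta\chi''(s_k)+O(\theta/n).$$
Consequently, at late steps,
$$|g_k^\xi-g_{k-1}^\xi|\lesssim\theta/n,\qquad|v_k^\xi|\lesssim\theta n,\qquad|v_k^\xi-v_{k-1}^\xi|\lesssim\theta. \tag{17}$$
Also $\xi_n=g_n^\xi=0$ and $v_n^\xi=\theta t_nA_n/A_{n-1}\sim2\sqrt n$. Finally, set
$$\xi_{n+1}=W:=\frac{\beta_{n+1}v_n^\xi}{2+\mu/3}\sim\sqrt n,\qquad\text{so that}\quad g_{n+1}^\xi=(1+\mu/3)W.$$
We call $x_{n+1}$ the *wall point*.

**Repetition.** Let $q=\alpha_{n+1}/\alpha_0$ under the keep convention, and $q=\alpha_n/\alpha_0$ under the discard convention. Then $0<1-q\lesssim M/n$.

Epoch $j\ge0$ is to visit the points $q^jx_1,\dots,q^jx_{n+1}$. This requires the gradients $q^jg_k$, with one exception. Under the keep convention, epoch $j\ge1$ starts at height $q^{j-1}W$, so its first gradient has vertical component $q^{j-1}W$. Since $\beta_2=0$, this does not affect later steps.

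List the points of all epochs as $P_1,P_2,\dots$, in order of nonincreasing horizontal coordinate $a_i=P_i^\alpha$. Let $G_i$ be the gradient required in the step that produces $P_i$. The order is chronological, except that a discarded wall point falls among the early points of the next epoch. It still precedes that epoch's late steps, because its own step has horizontal length $O(nq^j)$, whereas they begin at distance $\asymp n^2q^{j+1}$.

### 6.2 The function

Decompose
$$G_i=\tfrac\mu3P_i+e_i+\big(\tfrac\mu3a_i,\,w_i\big),\qquad e_i=\big(\tfrac\mu3a_i,\,b_i\big).$$
Here $w_i=q^jW$ at the wall point of epoch $j$ and, under the keep convention, at the first point of epoch $j+1$. Otherwise $w_i=0$. It follows that $b_i=q^j(g_k^\xi-\frac\mu3\xi_k)$ if $P_i=q^jx_k$ with $k$ late, and $b_i=0$ otherwise. Note that $b_i=0$ also when $k=n$.

**A convex function with subgradients $e_i$.** We claim that
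$$\langle e_i-e_{i+1},P_{i'}-P_{i''}\rangle\ge0\qquad\text{whenever }i'\le i<i''. \tag{18}$$
This is clear if $b_i=b_{i+1}$. Otherwise $P_i\to P_{i+1}$ is a late step of some epoch $j$. Then $a_i-a_{i+1}\gtrsim nq^j$, and $|b_i-b_{i+1}|\lesssim\theta q^j/n$ by (17). In this case we also have
$$|P_{i'}^\xi-P_{i''}^\xi|\lesssim\theta\,(a_{i'}-a_{i''}). \tag{19}$$

To prove (19), split the height into its negative and positive parts. The negative part changes only along late steps, where $|v_k^\xi|\lesssim\theta|v_k^\alpha|$. The positive part is nonzero only at wall points. Suppose $P_{i'}$ or $P_{i''}$ is the wall point of epoch $j'$. Its height is $q^{j'}W\lesssim\theta nq^{j'}$. A late step of an epoch with index at most $j'+1$ lies between the two points, so $a_{i'}-a_{i''}\gtrsim nq^{j'}$. This proves (19).

The left side of (18) is therefore at least $q^j(c\mu n-C\theta^2/n)(a_{i'}-a_{i''})$. Since $\mu n=M/n^2$ and $\theta^2/n=16/n^2$, this is nonnegative for large $M$.

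Now let $c_i=\max_{i'\le i}\langle e_{i+1}-e_i,P_{i'}\rangle$ and
$$h_0(x)=\langle e_1,x\rangle+\sum_{i\ge1}\big(\langle e_{i+1}-e_i,x\rangle-c_i\big)_+.$$
The series converges because the data decay geometrically, so $h_0$ is finite and convex. At $P_m$, the arguments of $(\cdot)_+$ are nonnegative for $i<m$, by (18), and nonpositive for $i\ge m$. Hence $e_m\in\partial h_0(P_m)$.

**The wall.** Let
$$h_1(\alpha,\xi)=\sup_i\big\{\tfrac\mu6(2a_i\alpha-a_i^2)+w_i\xi\big\}.$$
This function is finite and convex. At $P_i$, the supremum is attained by the index $i$ provided that
$$(w_{i'}-w_i)P_i^\xi\le\tfrac\mu6(a_i-a_{i'})^2\quad\text{for all }i'.$$
The left side can be positive only if $P_i$ is the wall point of some epoch $j$ and $w_{i'}=q^{j'}W$ with $j'<j$. It is then at most $q^{2j'}W^2\lesssim nq^{2j'}$. All late steps of epoch $j'+1$ lie between the two points, so the right side is $\gtrsim\mu n^4q^{2j'}=Mnq^{2j'}$. The inequality therefore holds for large $M$. Thus
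$$h_1(P_i)=\tfrac\mu6a_i^2+w_iP_i^\xi,\qquad\big(\tfrac\mu3a_i,w_i\big)\in\partial h_1(P_i).$$

**Smoothing.** Put
$$h=\tfrac\mu6|\cdot|^2+h_0+h_1,\qquad f(y)=\min_x\big\{h(x)+\tfrac12|x-y|^2\big\}.$$
The Moreau envelope $f$ is $1$-smooth and $\frac{\mu}{3+\mu}$-strongly convex, and $y-\nabla f(y)=\operatorname{prox}_h(y)$. Since $G_i\in\partial h(P_i)$, a gradient step from $P_i+G_i$ lands at $P_i$. Since $P_i\to0$ and $G_i\to0$, the minimizer is $0$.

So FISTA follows the prescribed trajectory, provided each epoch is restarted exactly at step $n+1$.

### 6.3 The tests

We check the first epoch. In epoch $j$, all the estimates below are multiplied by $q^{2j}$.

For $3\le k\le n$, the squared horizontal speed increases by $\gtrsim k$, by (16). The squared vertical speed changes only at late steps, and there by $O(\theta^2n)=O(1)$, by (17). So the speed increases strictly, and no admissible test fires.

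At step $n+1$,
$$\langle g_{n+1},v_{n+1}\rangle=W^2-\nu_{n+1}+o(n)=\tfrac34n+o(n)>0,$$
so the gradient test fires.

For the function test, note that $f(x_n)\le h(x_n)$ and
$$f(x_{n+1})\ge f(y_{n+1})-|g_{n+1}|^2=h(x_{n+1})-\tfrac12|g_{n+1}|^2.$$
The values of $h_1$, together with the subgradient inequalities at $x_n$ for the other two summands of $h$, give
$$h(x_{n+1})-h(x_n)\ge W^2+g_n^\alpha v_{n+1}^\alpha.$$
Therefore $f(x_{n+1})-f(x_n)\ge n-\frac n4-\frac n2+o(n)>0$. So the function test fires, and by (4) so does the speed test.

### 6.4 Conclusion

We have $R=1/\mu$ and $\operatorname{gap}(\hat x_0)\le\langle g_1,x_0\rangle\le\mu R^2$. After $N$ steps, $|\hat x_N|\ge q^{1+N/n}R$. By strong convexity,
$$\operatorname{gap}(\hat x_N)\ge c\mu R^2\exp(-CN/n^2).$$
Take $n=\lfloor\kappa^{1/3}\rfloor$. Then $\mu\asymp1/\kappa$, and $\mu/(3+\mu)\ge1/\kappa$ if $M\ge4$. ∎

## 7. Proof of Theorem 3

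Consider a completed epoch that ends at a nonoptimal point $x=x_T$. Then $T\geq2$, and we use the notation of Section 3.

**The maximal speed.** Let $\Delta_k=F(x_0)-F(x_k)$ for $k\le T$. By Proposition 4(a), or by (4) if $k=1$,
$$|x_0-x_k|^2\le2\sigma_k\Delta_k. \tag{20}$$
Hence $\Phi_{2A}(x_0)\ge\Delta_k/2$. By (P1) and (3), $\Phi_{2A}(x_0)\le2\Phi_A(x_0)\le2\Delta$. With (4), this gives $|v_k|^2\le2\Delta_k\le8\Delta$. The restart rule therefore implies $|v|^2\le8\tau^2\Delta$.

**A minorant with small slope.** Use (7) with $p=0$. Then $m_k\le F$ has slope $g_k$, and $Z_T=-\sum t_kg_k$. We obtain
$$\sum_kt_k\big(F(x)-m_k(x)\big)\le-\langle Z_T,x_0-x\rangle-\tfrac12|Z_T|^2\le\tfrac12|x_0-x|^2\le\sigma\Delta.$$
Average the $m_k$ with the weights $t_kA_{k-1}/(A\ell)\le t_k/\ell$. By (1) and (6), the result is an affine minorant of $F$ with slope $-v/\nu$. By (P3), there is an absolute constant $C_1$ such that
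$$\Phi_\lambda(x)\le\frac\sigma\ell\Delta+\frac{4\lambda\tau^2}{\nu^2}\Delta\le C_1\Delta\qquad\text{for }\lambda\le\sigma/\tau^2.$$

**A logarithmic potential.** By (P1), (P4) and (20),
$$(1+2\sigma/\lambda)\,\Phi_\lambda(x_0)\ge\Phi_{\lambda+2\sigma}(x_0)\ge\Phi_\lambda(x)+\Delta/2.$$
With $c_1=\log(1+1/(2C_1))$, this gives
$$\log\frac{\Phi_\lambda(x_0)}{\Phi_\lambda(x)}\ge c_1\mathbf 1_{\{\lambda\le\sigma/\tau^2\}}-\log\Big(1+\frac{2\sigma}\lambda\Big).$$
We have $\int_0^\infty\log(1+2\sigma/\lambda)\lambda^{-1/2}d\lambda=2\pi\sqrt{2\sigma}$. Set $\tau_0=\min(\frac12,c_1/5)$. For $\tau\le\tau_0$ and every $\Lambda\ge\sigma/\tau^2$,
$$\int_0^\Lambda\log\frac{\Phi_\lambda(x_0)}{\Phi_\lambda(x)}\,\frac{d\lambda}{\sqrt\lambda}\ge\Big(\frac{2c_1}\tau-2\sqrt2\,\pi\Big)\sqrt\sigma\ge\sqrt\sigma.$$

Sum this inequality over a block of epochs of the present rule satisfying the gap and distance conditions of Corollary 6, with $\Lambda=R_0^2/(\tau^2\Gamma)$. The logarithms telescope. By (P2),
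$$\sum_jT_j\lesssim\int_0^\Lambda\log\Big(4\max\Big\{1,\frac{R_0^2}{\lambda\Gamma}\Big\}\Big)\frac{d\lambda}{\sqrt\lambda}\le C_\tau\sqrt{R_0^2/\Gamma}.$$
So (15) holds with exponent $1/2$ in place of $2/3$. Summing it over dyadic levels gives $\operatorname{gap}(\hat x_N)\le C_\tau R^2/N^2$.

**Quadratic growth.** Consider an epoch with $R_0=\operatorname{dist}(x_0)>0$. Monotonicity of $\mathcal E_k$ gives $|v_k|\le2R_0/t_k$. If the epoch lasts $k_0=\lceil C\sqrt\kappa\rceil$ steps, then $\operatorname{dist}(x_{k_0})\le R_0/2$ by (3), so $\max_{i\le k_0}|v_i|\ge R_0/(2k_0)$. The rule therefore fires within $O(\sqrt\kappa/\tau)$ steps.

In the improved form of (15), we may thus take $K_\Gamma\lesssim\sqrt\kappa/\tau$ and $R_\Gamma^2=4\kappa\Gamma$. Each halving of the gap costs at most $C_\tau\sqrt\kappa$ steps. ∎
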